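# A short proof of large-scale regularity for random elliptic systems

Claude

*Autonomous unpublished manuscript*

**Abstract.** Gloria, Neukamm and Otto proved that solutions of a random elliptic system satisfy intrinsic $C^{1,\alpha}$ estimates above a minimal radius $r_*$. We prove this theorem, at full strength, by using one Caccioppoli inequality twice. On shrinking balls it identifies the homogenized equation, and on a fixed ball it gives excess decay. We also give a short proof of their second main result, the optimal stochastic integrability of $r_*$ under a logarithmic Sobolev inequality. It rests on the Hölder continuity of a local corrector with respect to a weighted $L^1$ distance between coefficient fields.

## 1. Setting and statements

Fix $d,m\ge1$ and $\lambda\in(0,1]$. Solutions take values in $\mathbb R^m$, and gradients in $\mathbb M=\mathbb R^{m\times d}$. Let $\mathcal A$ be the set of measurable fields $a:\mathbb R^d\to\operatorname{End}(\mathbb M)$ with $|a|\le1$ and
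$$\int\nabla\zeta\cdot a\nabla\zeta\ge\lambda\int|\nabla\zeta|^2\qquad\text{for all }\zeta\in C_c^\infty(\mathbb R^d;\mathbb R^m).\tag{1}$$
We assume neither symmetry nor pointwise ellipticity. A function $u\in H^1(B)$ is *$a$-harmonic* in $B$ if $\nabla\cdot a\nabla u=0$ there. Unless stated otherwise, constants depend only on $d,m,\lambda$.

For a ball $B$, and with $B_r=B_r(0)$, write
$$\|f\|_B=\Big(\frac1{|B|}\int_B|f|^2\Big)^{1/2},\qquad \|f\|_r=\|f\|_{B_r},\qquad [f]_r=\frac1r\inf_{c}\|f-c\|_r .$$
We use freely that $[f]_r\le C\|\nabla f\|_r$, and that $[f]_\rho\le C[f]_r$ for $r/2\le\rho\le r$.

### The correctors

Let $\mathbb P$ be a stationary ergodic law on $\mathcal A$. The theorems concern the classical homogenized tensor $\bar a$, corrector $\phi_\xi$ and flux corrector $\sigma_\xi$ [PV; JKO, §7.2]. The fields $\phi_\xi,\sigma_\xi\in H^1_{\rm loc}$ are linear in $\xi\in\mathbb M$. Their gradients are stationary, centered and of finite variance. With $\psi_\xi(x)=\xi x+\phi_\xi(x)$, they satisfy almost surely
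$$\nabla\cdot a\nabla\psi_\xi=0,\qquad a\nabla\psi_\xi=\bar a\xi+\nabla\cdot\sigma_\xi,\tag{2}$$
$$-\Delta\sigma_\xi=\nabla\times(a\nabla\psi_\xi),\qquad\text{where }(\nabla\times q)_{jk}=\partial_jq_k-\partial_kq_j.\tag{3}$$
The constant tensor $\bar a$ is *admissible*, meaning that it satisfies (1) and $|\bar a|\le2/\lambda$ (see [MT] or Appendix A).

Let $(\phi,\sigma)$ denote the collection of these fields as $\xi$ runs through the standard basis of $\mathbb M$. By the ergodic theorem, $(\nabla\phi,\nabla\sigma)(R\,\cdot)\rightharpoonup0$ in $L^2(B_1)$. Rellich's theorem then gives
$$[(\phi,\sigma)]_R\to0\quad\text{as }R\to\infty,\quad\text{almost surely}.\tag{4}$$
The minimal radius and the excess are
$$r_*(\delta)=\inf\{r>0:\ [(\phi,\sigma)]_R\le\delta\text{ for all }R\ge r\},\qquad
\operatorname{Exc}(u;r)=\inf_{\xi\in\mathbb M}\|\nabla u-\nabla\psi_\xi\|_r^2 .$$

### The theorems

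The main theorem is deterministic.

**Theorem 1** ([GNO, Theorem 1]). *For each $\alpha\in(0,1)$ there are $\delta_\alpha>0$ and $C_\alpha<\infty$, depending only on $d,m,\lambda,\alpha$, with the following property. Let $a\in\mathcal A$, let $\bar a$ be admissible, and suppose that (2) holds. Let $0<\delta\le\delta_\alpha$, and let $0<r\le R$ with $r\ge r_*(\delta)$. Then, for every $a$-harmonic $u$ in $B_R$ and every $\xi\in\mathbb M$,*
$$\operatorname{Exc}(u;r)\le C_\alpha(r/R)^{2\alpha}\operatorname{Exc}(u;R),\tag{5}$$
$$\tfrac12|\xi|^2\le\|\nabla\psi_\xi\|_r^2\le C|\xi|^2,\tag{6}$$
$$\|\nabla u\|_r^2\le C\|\nabla u\|_R^2,\tag{7}$$
*where $C$ does not depend on $\alpha$.*

The formulation in [GNO] has a single constant $C'$. It is recovered by taking $C'=\max(\delta_\alpha^{-2},C_\alpha,C)$ and $\delta^2=1/C'$.

For a function $F$ of the coefficient field, let $|\partial_{x,\ell}F|$ denote one of two quantities:

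- the *functional derivative* $\int_{B_\ell(x)}|\partial F/\partial a(z)|\,dz$;
- the *oscillation* of $F$ over the fields that agree with $a$ outside $B_\ell(x)$.

Put $\operatorname{Ent}(G)=\mathbb E[G\log G]-\mathbb EG\log\mathbb EG$. For a finite measure $\pi$ on $[0,\infty)$, consider the logarithmic Sobolev inequality
$$\operatorname{Ent}(F^2)\le\mathbb E\int(\ell+1)^{-d}\int_{\mathbb R^d}|\partial_{x,\ell+1}F|^2\,dx\,\pi(d\ell)\qquad\text{for all }F.\tag{8}$$

**Theorem 2** ([GNO, Theorems 2 and 3]). *Let $\mathbb P$ be stationary and ergodic, and suppose that (8) holds in one of the following forms.*

*(a) The measure $\pi$ is a point mass $1/\kappa$ at $0$, and either derivative is used. Put $\Lambda(r)=r^d$.*

*(b) The functional derivative is used, $\pi\neq0$ has a density, and $\gamma(\ell)=\pi([\ell,\infty))$ satisfies $\gamma(2\ell)\le2^{-b}\gamma(\ell)$ for all $\ell\ge\ell_0$, for some $b\in(0,1)$ and $\ell_0\geq1$. Put*
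$$\Lambda(r)=\Big(\frac1{|B_r|}\int_{B_r}\gamma(|x|)\,dx\Big)^{-1}.$$

*Then for every $\delta>0$ there is $C=C(d,m,\lambda,\pi,\delta)$ such that*
$$\mathbb E\exp\big(\Lambda(r_*(\delta))/C\big)\le2 .$$

In case (b), $\Lambda$ is the function $\pi_*$ of [GNO]. Their hypothesis $\liminf_{\ell\to\infty}\gamma(\theta\ell)/\gamma(\ell)\ge\theta^{-\beta}$ implies ours for any $b\in(0,\min(\beta,1))$. Unlike [GNO], we do not assume (8) for the rescaled laws.

### Classical tools

Besides the Lax–Milgram, Poincaré, Rellich and Lebesgue differentiation theorems, we use three textbook estimates [Gi, Chapters III and V]. Appendix A recalls why (1) suffices for them. Only the first two enter the proof of Theorem 1.

* **Caccioppoli.** If $u$ is $a$-harmonic in $B_{2r}(x)$, then $\|\nabla u\|_{B_r(x)}\le Cr^{-1}\inf_c\|u-c\|_{B_{2r}(x)}$.
* **Constant coefficients.** If $\bar a$ is admissible and $u$ is $\bar a$-harmonic in $B_1$, then
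$$|\nabla u(0)|+\sup_{B_{1/2}}|\nabla^2u|\le K\|\nabla u\|_1,\qquad K=K(d,m,\lambda).\tag{9}$$
* **Meyers.** There is $p_0=p_0(d,m,\lambda)>2$ such that $\nabla\cdot a\nabla u=f$ in $B_2$ implies $\|\nabla u\|_{L^{p_0}(B_1)}\le C(\|\nabla u\|_{L^2(B_2)}+\|f\|_{L^2(B_2)})$.

## 2. Previous proofs and what is new

Large-scale regularity is due to Avellaneda and Lin [AL] for periodic coefficients. Armstrong and Smart [AS] proved the large-scale Lipschitz estimate for random coefficients with a finite range of dependence. Theorems 1 and 2 are due to Gloria, Neukamm and Otto [GNO]. Our contribution is the proofs.

**Theorem 1.** The proof in [GNO] solves a homogenized Dirichlet problem and forms a two-scale expansion with a boundary cutoff. It writes the residual in divergence form, controls it by a weighted energy estimate based on Hardy's inequality, and optimizes the width of the boundary layer. The later treatments [FO1], [BFO] and [AK, Theorem 1.21] also rest on two-scale expansions.

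The shortest version of the key approximation step that I know is due to Josien and Otto [JO, Proposition 2.1]. It combines compactness, an identity for the homogenization commutator, and a two-scale expansion. It assumes pointwise ellipticity, and it also requires the *adjoint* correctors to be small, which changes the minimal radius.

Lemma 3 below uses no two-scale expansion, adjoint corrector, boundary value problem or div–curl lemma. It does not use the compactness theorem for H-convergence, the gauge (3), or the skew-symmetry of $\sigma$. All of these are replaced by Caccioppoli's inequality for $u-\psi_\xi$ with *constant* $\xi$. The compactness and iteration scheme is that of [AL]. Identifying the limit flux point by point is in the spirit of the locality arguments of G-convergence [Sp].

**Theorem 2.** The proof in [GNO] uses a second Campanato iteration based on large-scale Schauder estimates, two localization propositions, a semigroup lemma, a sensitivity estimate, and concentration results from [DG]. Fischer and Otto [FO2] gave a simpler proof, with sharp growth rates, but only for Gaussian fields with very slowly decaying correlations. The coarse-graining method [AK, AKL] handles much more general fields through a longer argument. The elementary sensitivity arguments of [JO, GQ] give sharp rates but lose stochastic integrability.

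The new point here is that no sensitivity estimate for the corrector is needed. Hölder continuity in the coefficients, with *any* positive exponent, already gives the optimal function $\Lambda$.

The individual ingredients are known:

- Meyers' estimate was combined with functional inequalities in [NS] and [FO2]. The latter also reduces the problem to finitely many averages.
- Hölder dependence on the coefficients through higher integrability appears, for example, in [BDN].
- The massive corrector goes back to [PV], and exponential weights for it are used in [GNO].
- Telescoping local correctors over dyadic balls is standard; see [FO1, AKL].

We do not treat the variants in [GNO, Theorem 4], which concern multiscale inequalities with the oscillation.

## 3. Proof of Theorem 1

**Lemma 3.** *For each $\alpha\in(0,1)$ there are $\theta\in(0,\frac14]$ and $\delta>0$, depending only on $d,m,\lambda,\alpha$, with the following property. Let $a\in\mathcal A$, let $\bar a$ be admissible, and suppose that (2) holds and $[(\phi,\sigma)]_R\le\delta$. Then for every $a$-harmonic $u$ in $B_R$ there is $\xi\in\mathbb M$ with*
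$$|\xi|\le K\|\nabla u\|_R,\qquad\|\nabla u-\nabla\psi_\xi\|_{\theta R}\le\theta^\alpha\|\nabla u\|_R .$$

*Proof.* Let $C_0=C_0(d,m,\lambda)$ be the constant in (10) below, which comes from the Caccioppoli and Poincaré inequalities. Fix $\theta\in(0,\frac14]$ with $2C_0K\theta<\theta^\alpha$. By scaling, take $R=1$.

Suppose that no $\delta$ works. After subtracting constants, we obtain counterexamples $(a_n,\bar a_n,\phi^n,\sigma^n,u_n)$ with
$$\|(\phi^n,\sigma^n)\|_1\to0,\qquad\|\nabla u_n\|_1=1,\qquad\int_{B_1}u_n=0.$$
Along a subsequence, $\bar a_n$ converges to an admissible $\bar a$, and in $L^2(B_1)$
$$u_n\to u,\qquad\nabla u_n\rightharpoonup\nabla u,\qquad a_n\nabla u_n\rightharpoonup J .$$
In particular $\|\nabla u\|_1\le1$ and $\nabla\cdot J=0$.

Take any $\xi\in\mathbb M$ and any ball $B_{2r}(x)\subset B_1$. The function $u_n-\psi^n_\xi$ is $a_n$-harmonic and converges in $L^2(B_1)$ to $y\mapsto u(y)-\xi y$. Apply Caccioppoli's inequality to it, and then Poincaré's inequality to its limit:
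$$\limsup_{n\to\infty}\|\nabla u_n-\nabla\psi_\xi^n\|_{B_r(x)}\le C_0\|\nabla u-\xi\|_{B_{2r}(x)}.\tag{10}$$
We use this inequality twice.

*First use.* By (2), $a_n\nabla\psi^n_\xi=\bar a_n\xi+\nabla\cdot\sigma^n_\xi\to\bar a\xi$ in distributions. Since $|a_n|\le1$, lower semicontinuity of the norm and (10) give
$$\|J-\bar a\xi\|_{B_r(x)}\le C_0\|\nabla u-\xi\|_{B_{2r}(x)} .$$
This holds for all $\xi$ and all such balls. Let $x$ be an $L^2$-Lebesgue point of both $J$ and $\nabla u$. Choose $\xi=\nabla u(x)$ and let $r\to0$. We obtain $J(x)=\bar a\nabla u(x)$. Thus $J=\bar a\nabla u$ almost everywhere, and $u$ is $\bar a$-harmonic.

*Second use.* Choose $x=0$, $r=\theta$ and $\xi=\nabla u(0)$. By (9) we have $|\xi|\le K$, and the right side of (10) is at most $2C_0K\theta<\theta^\alpha$. So $u_n$ is not a counterexample for large $n$, a contradiction. ∎

*Proof of Theorem 1.* Let $\delta_\alpha\le1$ be no larger than the $\delta$ of Lemma 3. By the definition of $r_*$ and continuity in $\rho$, we have $[(\phi,\sigma)]_\rho\le\delta_\alpha$ for all $\rho\ge r$.

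*Non-degeneracy.* Caccioppoli's inequality gives $\|\nabla\psi_\xi\|_r\le C[\psi_\xi]_{2r}\le C|\xi|$. For the lower bound, fix $\eta\in C_c^\infty(B_1)$ with average $1$ over $B_1$ and $\|\eta\|_1\le\frac54$. By Cauchy–Schwarz and an integration by parts,
$$\tfrac54\|\nabla\psi_\xi\|_r\ge\Big|\frac1{|B_r|}\int\eta(x/r)\,(\xi+\nabla\phi_\xi)\,dx\Big|\ge(1-C\delta_\alpha)|\xi| .$$
Decreasing $\delta_\alpha$ so that $C\delta_\alpha\le\frac1{10}$ gives (6).

*Iteration.* Choose $n\ge0$ with $\theta^{n+1}R<r\le\theta^nR$, and set $u_0=u$. For $k<n$, apply Lemma 3 to $u_k$ on $B_{\theta^kR}$ to obtain $\xi_k$, and set $u_{k+1}=u_k-\psi_{\xi_k}$. Each $u_k$ is $a$-harmonic, and by induction
$$\|\nabla u_k\|_{\theta^kR}\le\theta^{k\alpha}\|\nabla u\|_R,\qquad|\xi_k|\le K\theta^{k\alpha}\|\nabla u\|_R .$$
Hence $\xi=\sum_{k<n}\xi_k$ satisfies
$$\|\nabla u-\nabla\psi_\xi\|_r\le\theta^{-d/2-\alpha}(r/R)^\alpha\|\nabla u\|_R,\qquad|\xi|\le\frac K{1-\theta^\alpha}\|\nabla u\|_R.\tag{11}$$

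Applying the first bound to $u-\psi_{\xi'}$ and minimizing over $\xi'$ gives (5). The two bounds together with (6) give (7). To make the constant in (7) independent of $\alpha$, require $\delta_\alpha\le\delta_{1/2}$ and use (11) with exponent $\frac12$. ∎

## 4. Proof of Theorem 2

We construct a local corrector that is bounded, centered and Hölder continuous in $a$ (§4.1). It controls $(\phi,\sigma)$ deterministically (§4.2), and concentration makes it small (§4.3).

### 4.1 A local corrector

Let $Q=(-1,1)^d$ and $\omega(x)=e^{-\lambda|x|}$, and define the distance
$$D(a,a')=\int\omega\,|a-a'| .$$
For a basis vector $\xi$, define $v\in H^1(\omega\,dx)$, $q$ and $s\in H^1_0(Q)$ by
$$q=a(\xi+\nabla v),\qquad v=\nabla\cdot q\ \text{ in }\mathbb R^d,\qquad-\Delta s=\nabla\times q\ \text{ in }Q .$$
Let $V(a)$ be the collection of the pairs $(v,s)|_Q$ over all basis vectors.

**Lemma 4.** *The map $V$ is well defined on $\mathcal A$, and for some $\tau=\tau(d,m,\lambda)\in(0,1)$,*
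$$\|V(a)\|_{H^1(Q)}\le C,\qquad\|V(a)-V(a')\|_{L^2(Q)}\le CD(a,a')^\tau .$$
*Moreover, $\mathbb EV=0$ under every stationary law.*

*Proof.* For $u\in H^1(\omega\,dx)$ put $U=\sqrt\omega\,u\in H^1(\mathbb R^d)$. Let $\nu=\nabla\log\sqrt\omega$, so that $|\nu|\le\lambda/2$. By (1),
$$\int\omega|u|^2+\nabla(\omega u)\cdot a\nabla u=\int|U|^2+(\nabla U+U\otimes\nu)\cdot a(\nabla U-U\otimes\nu)\ge\int\tfrac14|U|^2+\tfrac\lambda2|\nabla U|^2 .$$
By Lax–Milgram, for $g\in L^2(\omega\,dx)$ the equation $u-\nabla\cdot a\nabla u=\nabla\cdot g$ has a unique solution in $H^1(\omega\,dx)$, and
$$\int\omega(|u|^2+|\nabla u|^2)\le C\int\omega|g|^2.\tag{12}$$
Taking $g=a\xi$ defines $v$. The linear map $q\mapsto s$ is bounded from $L^2(Q)$ to $H^1_0(Q)$, so the first estimate follows.

The space $H^1(\omega\,dx)$ is invariant under translations. By uniqueness, $a\mapsto(v,q)$ therefore commutes with translations. It follows that $\|v\|_{H^1(B_2(z))}\le C$ for every $z$. Meyers' estimate, applied to $\xi x+v$ on these balls, gives $\int\omega|\xi+\nabla v|^{p_0}\le C$.

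Let $v',q'$ correspond to $a'$. Then $v-v'$ solves the equation above with $g=(a-a')(\xi+\nabla v')$, and $q-q'=a\nabla(v-v')+g$. By (12), Hölder's inequality and $|a-a'|\le2$,
$$\int\omega(|v-v'|^2+|q-q'|^2)\le C\int\omega|a-a'|^2|\xi+\nabla v'|^2\le CD(a,a')^{1-2/p_0}.$$
This gives the second estimate with $\tau=\frac12-\frac1{p_0}$.

Under a stationary law, $\mathbb Eq$ is constant in space. So $\mathbb Ev=\nabla\cdot\mathbb Eq=0$. Also $\mathbb Es\in H_0^1(Q)$ is harmonic, hence zero. ∎

Define
$$X_R=\|V(a(R\,\cdot))\|_{L^2(Q)} .$$

### 4.2 Comparison with the true corrector

**Lemma 5.** *Suppose that (2), (3) and (4) hold. If $r>0$ and $r\ge r_*(\delta_{1/2})$, then*
$$[(\phi,\sigma)]_r\le C\sum_{k\ge1}k\,X_{2^kr}.$$

*Proof.* *Telescoping.* Let $A$ be either $a$ or the identity. If $h$ is $A$-harmonic in $B_R$ with $R\ge2r$, then
$$\|\nabla h\|_r\le C\|\nabla h\|_{R/2}\le C[h]_R .$$
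This follows from (7), which is classical for the identity, and Caccioppoli's inequality.

Suppose that $[f]_R\to0$ as $R\to\infty$, and that $f-f_k$ is $A$-harmonic in $B_{2^kr}$ for each $k\ge1$. Apply the last estimate to each term of
$$f-f_1=\sum_{k=1}^{n-1}(f_{k+1}-f_k)+(f-f_n)$$
and let $n\to\infty$. Together with Poincaré's inequality, this gives
$$[f]_r+\|\nabla(f-f_1)\|_r\le C\sum_{k\ge1}[f_k]_{2^kr}.\tag{13}$$

*The corrector.* Fix a basis vector $\xi$. Let $(v_R,s_R)(x)=R\,(v,s)(x/R)$, where $(v,s)$ is computed for the field $a(R\,\cdot)$. Then $\|(v_R,s_R)\|_R\le CRX_R$, and in $B_R$
$$\nabla\cdot a(\xi+\nabla v_R)=R^{-2}v_R,\qquad-\Delta s_R=\nabla\times a(\xi+\nabla v_R).$$
Let $w_R\in H^1_0(B_R)$ solve $-\nabla\cdot a\nabla w_R=R^{-2}v_R$. The energy estimate gives $\|\nabla w_R\|_R\le CX_R$. Thus $\phi_\xi-(v_R+w_R)$ is $a$-harmonic in $B_R$, and $[v_R+w_R]_R\le CX_R$. Applying (13) with $f=\phi_\xi$ and $f_k=v_{2^kr}+w_{2^kr}$, we obtain
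$$[\phi_\xi]_r+\|\nabla(\phi_\xi-v_{2r})\|_r\le CY_r,\qquad Y_r:=\sum_{k\ge1}X_{2^kr}.\tag{14}$$
The same bound holds with any $R\ge r$ in place of $r$.

*The flux corrector.* For $R\ge r$, let $z_R\in H^1_0(B_R)$ solve
$$-\Delta z_R=\nabla\times a\nabla(\phi_\xi-v_{2R}).$$
By (3), $\sigma_\xi-(s_{2R}+z_R)$ is harmonic in $B_R$. By the energy estimate and (14), $[s_{2R}+z_R]_R\le CY_R$. Now (13) for the Laplacian gives $[\sigma_\xi]_r\le C\sum_{k\ge1}Y_{2^kr}$. Adding (14) proves the lemma. ∎

### 4.3 Concentration

From now on, constants may also depend on $\pi$. For $R\ge1$ put $\omega_R=R^{-d}\omega(\cdot/R)$ and
$$D_R(a,a')=D(a(R\,\cdot),a'(R\,\cdot))=\int\omega_R|a-a'| .$$

The function $\Lambda$ is nondecreasing. For $R\ge1$ and integers $k\ge0$ it satisfies
$$\int\min\Big(1,\frac{\ell+1}R\Big)^d\pi(d\ell)\le\frac C{\Lambda(R)},\qquad\Lambda(2^kR)\ge\frac{2^{bk}}C\Lambda(R).\tag{15}$$
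In case (a) this is immediate, with $b=d$. In case (b), Fubini's theorem gives $1/\Lambda(R)=\int\min(1,\ell/R)^d\,\pi(d\ell)$. In particular $R^{-d}\le C/\Lambda(R)$, and the first bound follows. For the second, use $\gamma(2^k\ell)\le2^{-bk}\gamma(\ell)$ for $\ell\ge\ell_0$, and its consequence $\gamma(\ell)\le C\ell^{-b}$ for all $\ell>0$:
$$\frac1{\Lambda(2^kR)}=\frac1{|B_R|}\int_{B_R}\gamma(2^k|x|)\,dx\le2^{-bk}\Big(\frac1{\Lambda(R)}+\frac C{R^d}\int_{B_{\ell_0}}|x|^{-b}dx\Big)\le\frac{C2^{-bk}}{\Lambda(R)} .$$

The next lemma is Herbst's argument [Le]. It is our only use of (8).

**Lemma 6.** *Let $R\ge1$ and $2\le p\le\Lambda(R)$. If $F:\mathcal A\to\mathbb R$ is $1$-Lipschitz for $D_R$, then*
$$\|F-\mathbb EF\|_{L^p(\mathbb P)}\le C\sqrt{p/\Lambda(R)} .$$

*Proof.* The function $F$ is bounded, since $\mathcal A$ has finite diameter.

For the functional derivative we may assume that $F$ is smooth, with $|\partial F/\partial a|\le C\omega_R$. To see this, extend $F$ to a $1$-Lipschitz function on $L^1(\omega_R\,dx)$. Compose it with the conditional expectations onto finer and finer finite partitions of $\mathbb R^d$, and mollify in these finite-dimensional spaces. The approximations are smooth and $1$-Lipschitz, and they converge to $F$ pointwise and boundedly on $\mathcal A$.

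For $0<t\le\Lambda(R)$ and $\ell$ in the support of $\pi$, we have
$$|\partial_{x,\ell+1}e^{tF/2}|\le Ct\,e^{tF/2}\int_{B_{\ell+1}(x)}\omega_R .$$
For the functional derivative this is the chain rule. For the oscillation we are in case (a), so $\ell=0$. Changing $a$ in $B_1(x)$ then changes $tF$ by at most $2t\int_{B_1(x)}\omega_R\le C$, and the bound follows from the mean value theorem.

The function $x\mapsto\int_{B_{\ell+1}(x)}\omega_R$ is bounded by $C\min(1,(\ell+1)/R)^d$, and its integral is $C(\ell+1)^d$. So (8) and (15) give
$$\frac d{dt}\Big(\frac1t\log\mathbb Ee^{tF}\Big)=\frac{\operatorname{Ent}(e^{tF})}{t^2\,\mathbb Ee^{tF}}\le\frac C{\Lambda(R)} .$$
Integrating from $0$, and doing the same for $-F$, we get $\mathbb Ee^{t|F-\mathbb EF|}\le2e^{Ct^2/\Lambda(R)}$. Now take $t=\sqrt{p\Lambda(R)}$ and use $|y|^p\le(p/t)^pe^{t|y|}$. ∎

**Lemma 7.** *Let $\varepsilon=\tau/(d+2)$. For $R\ge1$ and $2\le p\le\Lambda(R)$,*
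$$\|X_R\|_{L^p(\mathbb P)}\le C\big(p/\Lambda(R)\big)^\varepsilon .$$

*Proof.* Put $\mu=\sqrt{p/\Lambda(R)}\le1$. For a unit vector $e$ of $L^2(Q)$, let $G_e(a)=\langle V(a(R\,\cdot)),e\rangle$. The law of $a(R\,\cdot)$ is stationary, so Lemma 4 gives $\mathbb EG_e=0$ and
$$|G_e(a)-G_e(a')|\le C_1D_R(a,a')^\tau\le C_1\mu^\tau+C_1\mu^{\tau-1}D_R(a,a') .$$
Hence the function
$$F(a)=\inf_{a'\in\mathcal A}\big\{G_e(a')+C_1\mu^{\tau-1}D_R(a,a')\big\}$$
is $C_1\mu^{\tau-1}$-Lipschitz and satisfies $0\le G_e-F\le C_1\mu^\tau$. By Lemma 6,
$$\|G_e\|_{L^p(\mathbb P)}\le C_1\mu^\tau+\|F-\mathbb EF\|_{L^p(\mathbb P)}\le C\mu^\tau .$$

Divide $Q$ into $N^d$ equal cubes. Let $(e_j)$ be an orthonormal basis of the fields that are constant on each cube; it has $CN^d$ elements. Poincaré's inequality on each cube and the $H^1$ bound of Lemma 4 give
$$X_R\le\Big(\sum_jG_{e_j}^2\Big)^{1/2}+\frac CN .$$
By the triangle inequality in $L^{p/2}(\mathbb P)$, we get $\|X_R\|_{L^p(\mathbb P)}\le CN^{d/2}\mu^\tau+C/N$. Choose $N=\lceil\mu^{-2\varepsilon}\rceil$. ∎

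### 4.4 Conclusion

Since $r_*(\delta)$ is nonincreasing in $\delta$, we may assume $\delta\le\delta_{1/2}$. Write $r_*=r_*(\delta)$, which is almost surely finite by (4).

Let $r\ge1$. On the event $\{r/2<r_*\le r\}$ there is $\rho\in(r/2,r]$ with $[(\phi,\sigma)]_\rho>\delta$. Lemma 5 applies at radius $r$ on this event, so
$$\delta\le C[(\phi,\sigma)]_r\le C\sum_{k\ge1}kX_{2^kr}.$$
For $2\le p\le\Lambda(r)$, Lemma 7 and (15) bound the $L^p(\mathbb P)$ norm of the last sum by
$$C\big(p/\Lambda(r)\big)^\varepsilon\sum_{k\ge1}k\,2^{-\varepsilon bk}\le C\big(p/\Lambda(r)\big)^\varepsilon .$$
Markov's inequality therefore gives
$$\mathbb P(r/2<r_*\le r)\le\Big(C\delta^{-1}\big(p/\Lambda(r)\big)^\varepsilon\Big)^p .$$

Fix $c\in(0,1]$ with $C\delta^{-1}c^\varepsilon\le e^{-1}$, and take $p=c\Lambda(r)$. This yields
$$\mathbb P(r/2<r_*\le r)\le e^{2-c\Lambda(r)},$$
a bound that holds trivially when $c\Lambda(r)<2$. Summing over $r=2^k$ and using (15),
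$$\mathbb Ee^{c\Lambda(r_*)/2}\le e^{c\Lambda(1)/2}+\sum_{k\ge1}e^{2-c\Lambda(2^k)/2}\le C(d,m,\lambda,\pi,\delta).$$
By Jensen's inequality, dividing the exponent by a large enough constant reduces the right side to $2$. This proves Theorem 2. ∎

## Appendix A. The classical facts under assumption (1)

The facts quoted in §1 are often stated for pointwise elliptic coefficients. We recall why (1) suffices.

*The three estimates.* Testing $\nabla\cdot a\nabla u=0$ with $\eta^2u$, for a cutoff $\eta$, gives
$$\int\big(\nabla(\eta u)+u\otimes\nabla\eta\big)\cdot a\big(\nabla(\eta u)-u\otimes\nabla\eta\big)=0 .$$
Applying (1) to $\eta u$ yields Caccioppoli's inequality, and a right-hand side is handled in the same way. Estimate (9) follows by applying this inequality to successive derivatives and using Sobolev's embedding. Meyers' estimate follows from Caccioppoli's inequality, the Sobolev–Poincaré inequality and Gehring's lemma [Gi, Chapter V]. Neither deduction uses ellipticity again.

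*Admissibility of $\bar a$.* The upper bound follows from $\bar a\xi=\mathbb E[a\nabla\psi_\xi]$ and the energy bound $\mathbb E|\nabla\phi_\xi|^2\le\lambda^{-2}|\xi|^2$.

For coercivity, let $a^R,\phi^R,\psi^R$ be the fields rescaled from $B_R$ to $B_1$, with $\phi^R$ of mean zero on $B_1$. By (2), (4) and Caccioppoli's inequality, $\phi^R\to0$ and $a^R\nabla\psi^R_\xi\rightharpoonup\bar a\xi$ in $L^2(B_1)$. Given $\zeta\in C_c^\infty(B_1;\mathbb R^m)$, write $\nabla\zeta=\sum_ig_i\xi_i$ in the standard basis, and put $\zeta_R=\zeta+\sum_ig_i\phi^R_{\xi_i}$. Then $\zeta_R\to\zeta$ and $\nabla\zeta_R-\sum_ig_i\nabla\psi^R_{\xi_i}\to0$ in $L^2$. So
$$\lambda\int|\nabla\zeta_R|^2\le\int\nabla\zeta_R\cdot a^R\nabla\zeta_R=-\sum_i\int(\zeta_R\otimes\nabla g_i)\cdot a^R\nabla\psi^R_{\xi_i}+o(1)\longrightarrow\int\nabla\zeta\cdot\bar a\nabla\zeta .$$
Lower semicontinuity and scaling give (1) for $\bar a$.
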